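\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The largest higher-order interference of $N$ quantum particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interacting quantum particles can show interference of any order in a multi-slit experiment, and $N$ particles are known to reach order $2N$ and no higher.
Here we determine how large these interference terms can be.
We maximise the $M$-path Sorkin term over input states, interactions and detectors, and obtain an explicit formula.
It is exact when the particles occupy $N$ different paths, and exact for all states at the smallest useful particle number $N=\lceil M/2\rceil$.
In general it is correct up to a factor that tends to one as $M\to\infty$, uniformly in $N$.
With a fixed number of particles per path between $1/2$ and $1$, the optimum is exponentially larger than the signal of independent one- and two-path experiments.
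A constant fraction of the algebraic maximum can be reached if and only if $N\ge M-O(\sqrt M)$.
We also find the optimal growth rate for hard-core bosons with no auxiliary system.
It is attained by a Dicke state, a number-conserving interaction and one intensity measurement.
\end{abstract}

\maketitle

The detection probability of a quantum particle is quadratic in its amplitudes.
For this reason its pattern behind any number of slits can be assembled from the patterns behind one and two slits.
Sorkin expressed this fact through a hierarchy of interference terms $\mathcal I_M$, which vanish for one particle when $M\ge3$~\cite{Sorkin}.
Experiments with three and five paths agree with this prediction~\cite{Sinha,Kauten}.

Several particles behave differently.
Rozema, Zhuo, Paterek and Daki\'c showed that a nonlinear interaction behind the slits can make $\mathcal I_M$ non-zero for every $M$~\cite{Rozema}, and the third-order effect has since been seen in a nonlinear crystal~\cite{Namdar}.
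Pleinert, von Zanthier and Lutz found that $N$-particle correlations contain interference up to order $2N$~\cite{Pleinert1}, which was tested with two photons~\cite{Pleinert2}.
Horvat and Daki\'c recast the hierarchy as a parity game and proved the limit $2N$ for general local operations and measurements~\cite{HD}.
Related communication tasks are studied in Refs.~\cite{Zhang,Maisriml}.

These works settle which terms can be non-zero.
If the slits are replaced by phase shifters the size of the terms is settled too, since $\lceil M/2\rceil$ particles then win the parity game with certainty.
For slits that absorb, Horvat has noted that $\lceil M/2\rceil$ particles do not reach the algebraic maximum~\cite{Horvat}.
To our knowledge, the value that they do reach, and its dependence on $N$, have not been determined.
This value plays the role of a Tsirelson bound for Sorkin's hierarchy: an observed signal can be attributed to $N$ interacting particles only if it lies below the bound.

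We compute this bound.
The closest tool in the literature is due to Nair and Yen~\cite{NairYen,Nair}.
They showed that a lossy image is best probed by a state whose occupation numbers are recorded in an idler, because different loss patterns then lead to orthogonal outputs.
Our optimal state is of their type.
Their theorem leaves the distribution of occupation numbers to be optimised, and for Sorkin's terms we carry out the optimisation and evaluate the result.
The upper bounds use the standard duality for trace norms of linear maps~\cite{Watrous}, in a form that we prove directly.

We begin by defining the quantity to be maximised.
We then state the general result and its consequences.
After that we turn to the apparatus of Ref.~\cite{Rozema}, with one mode per path and an intensity detector, and finally to tests of Born's rule with imperfect sources.
The proofs are collected in the Appendix.

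\section{The size of interference}

Particles pass once along $M\ge2$ paths.
The Hilbert space of path $m$ contains a vacuum $|0\rangle_m$ and any number of occupied states, which may differ in particle number or in internal degrees of freedom.
The paths may be entangled with a reference system that meets no blocker.
As in Ref.~\cite{Rozema}, blocking path $m$ is the channel
\begin{equation}
\Pi_m(\rho)=|0\rangle_m\langle0|\otimes\Tr_m\rho .
\end{equation}
Any interaction behind the blockers, followed by any detection event, is described by an operator $0\le E\le1$.
Let $P_x$ be the probability of the event when the paths with $x_m=1$ are blocked.
The $M$-path interference term is
\begin{equation}
\mathcal I_M=\sum_{x\in\{0,1\}^M}(-1)^{x_1+\dots+x_M}P_x=\Tr[E\,\Delta(\rho)],
\qquad \Delta=\prod_{m=1}^M(\mathrm{id}-\Pi_m).
\label{eq:I}
\end{equation}
Here $\Delta(\rho)$ is the interference operator of Ref.~\cite{Rozema}.
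It is Hermitian and traceless, so
\begin{equation}
\max_E|\mathcal I_M|=\tfrac12\|\Delta(\rho)\|_1\le2^{M-1}.
\label{eq:norm}
\end{equation}
We call $2^{M-1}$ the algebraic maximum.
If the blockers are set uniformly at random, the detector guesses the parity of their number with probability $\frac12+2^{-M}\mathcal I_M$~\cite{HD}.

Let $S(M,N)$ be the supremum of $|\mathcal I_M|$ over all experiments with at most $N$ particles in the paths.
It is zero for $N<M/2$~\cite{Pleinert1,HD}.
It is $2^{M-1}$ for $N\ge M$, as one sees by sending a particle along each path and counting the survivors.
We therefore take $M/2\le N\le M$ and write
\begin{equation}
r=M-N,\qquad k=2N-M,\qquad q=k/M .
\end{equation}

A natural benchmark is the slit version of the composition argument in Ref.~\cite{HD}.
Split each of $r$ particles evenly over two paths, and give each of the other $k$ particles a path of its own.
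The interference operator is then a tensor product, with trace norm $1$ for each pair of paths and $2$ for each single path.
This product strategy gives
\begin{equation}
|\mathcal I_M|=2^{k-1}=4^{-r}\,2^{M-1}.
\label{eq:product}
\end{equation}
Each missing particle costs a factor of four.

\section{Interference of $N$ particles}

The optimum is governed by the two quantities
\begin{equation}
F(M,N)=\frac12\binom Nr\sum_{a=0}^{k}\binom ka\binom{r+a/2}{r}^{-1},
\qquad
G(M,N)=\frac12\left(\frac{2N}{M}\right)^{M}\left(\frac Nk\right)^{k}.
\label{eq:FG}
\end{equation}
For real $y$ we use $\binom yr=y(y-1)\cdots(y-r+1)/r!$, and we set $(N/k)^k=1$ at $k=0$.

\medskip
\noindent\textbf{Theorem 1.}
{\itshape Let $M/2\le N\le M$.

(a) Among states in which exactly $N$ paths are occupied, the largest value of $|\mathcal I_M|$ is $F(M,N)$.

(b) For arbitrary states with at most $N$ particles, $F(M,N)\le S(M,N)\le G(M,N)$.
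Moreover $S(M,N)=F(M,N)$ for $N=\lceil M/2\rceil$ and for $N=M$.

(c) The first inequality in (b) is asymptotically an equality for every particle number:
\begin{equation}
\lim_{M\to\infty}\ \max_{M/2\le N\le M}\frac{S(M,N)}{F(M,N)}=1 .
\end{equation}}

The proof is given in Appendices~\ref{app:exp}--\ref{app:c}.
Its idea is to label each branch of the input state by its set $A$ of \emph{empty} paths.
The coherence between two branches survives the alternating sum in Eq.~(\ref{eq:I}) only if no path is empty in both.
The interference operator is therefore built from the matrix that records which sets are disjoint.
On sets of size $r$ this is the adjacency matrix of a Kneser graph, and $F$ is a weighted sum of the trace norms of such matrices.
The value $F$ is attained by
\begin{equation}
|\psi\rangle=\binom Mr^{-1/2}\sum_{|A|=r}|A^c\rangle\,|A\rangle_{\rm ref}.
\label{eq:opt}
\end{equation}
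Here $|R\rangle$ has one particle on each path of the set $R$ and none elsewhere, and the reference states are orthonormal.
Part (c) shows that multiple occupancy and superpositions of different particle numbers give no asymptotic advantage over this state.

For the smallest useful particle numbers, part (b) gives for example
\begin{equation}
S(2N,N)=\tfrac12,\qquad S(3,2)=\tfrac53,\qquad S(5,3)=\tfrac{23}{10}.
\label{eq:small}
\end{equation}
The product strategy is thus optimal at $M=2N$.
It is already suboptimal for two particles and three slits, where it gives $1$.

For many paths, Theorem 1 and Appendix~\ref{app:size} give the growth law together with its prefactor.
Whenever $k/\sqrt M\to\infty$,
\begin{equation}
S(M,N)=[1+o(1)]\,\frac{\sqrt q}{2}\,\lambda(q)^M,
\qquad
\lambda(q)=\frac{(1+q)^{1+q}}{(2q)^q}.
\label{eq:rate}
\end{equation}
The corresponding rate in Eq.~(\ref{eq:product}) is $2^q$.
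Since $(1+q)^2\ge4q$, we have $\lambda(q)\ge2^q(1+q)^{1-q}$.
The gain is therefore exponential for every fixed $0<q<1$.

The contrast is greatest when $N$ is close to $M$.
With $\tau=r/N$, Eq.~(\ref{eq:FG}) reads
\begin{equation}
\frac{G}{2^{M-1}}=\exp\{-N[(1+\tau)\ln(1+\tau)+(1-\tau)\ln(1-\tau)]\}.
\end{equation}
The square bracket equals $\tau^2+\tau^4/6+\dots$, a series with non-negative terms.
Hence
\begin{equation}
\frac{S(M,N)}{2^{M-1}}\le e^{-r^2/N},
\qquad\text{and}\qquad
\frac{S(M,N)}{2^{M-1}}\to e^{-c^2}\quad\text{if}\quad \frac{r}{\sqrt M}\to c .
\label{eq:threshold}
\end{equation}
The parity of $M$ absorbers can thus be guessed with constant bias even though $c\sqrt M$ paths are empty in every branch of the state.
It cannot if $r/\sqrt M\to\infty$.
The product strategy keeps a constant bias only for bounded $r$.

The reference can be removed at the price of a constant factor, provided that the particles have enough internal states.
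For $k\ge1$, put one particle on path $M$ and let its internal state serve as the reference for the other $N-1$ particles on $M-1$ paths.
The two terms of $\mathrm{id}-\Pi_M$ then produce operators with orthogonal supports.
The first alone gives $|\mathcal I_M|=F(M-1,N-1)$, which grows at the same rate $\lambda(q)$.

\section{Dicke states}

We now remove both the reference and the internal states.
Each path is one bosonic mode, and we consider hard-core inputs, meaning that no path carries more than one particle.
The interaction and the detector remain arbitrary.

\medskip
\noindent\textbf{Theorem 2.}
{\itshape Let $S_{\rm hc}(M,N)$ be the largest $|\mathcal I_M|$ for hard-core inputs with at most $N$ particles and no reference. Then
\begin{equation}
\frac{D}{(M+1)^3}\le S_{\rm hc}(M,N)\le\frac D2,
\qquad D=2^M\binom{M/2}{r}\binom Mr^{-1}.
\label{eq:hc}
\end{equation}
The lower bound is met by the Dicke state $\binom MN^{-1/2}\sum_{|R|=N}|R\rangle$.}
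\medskip

The proof is in Appendix~\ref{app:dicke}.
The detector tests whether $\lfloor M/2\rfloor$ particles survive in a dark state, that is, a hard-core state annihilated by $a_1+\dots+a_M$.
By Stirling's formula, at fixed $q$,
\begin{equation}
S_{\rm hc}(M,N)^{1/M}\to\lambda_{\rm hc}(q)=\sqrt{\frac{(1+q)^{1+q}}{q^q}}=\sqrt{2^q\,\lambda(q)} .
\end{equation}
This rate is the geometric mean of the product rate and the general optimum.
For $N=3M/4$ the three rates are $\sqrt2\approx1.41$, $(27/4)^{1/4}\approx1.61$ and $(3/2)^{3/2}\approx1.84$.

Reference~\cite{Rozema} forms the alternating sum from the mean particle number in the first output path, after a unitary $U$ on the $M$ modes.
Denote that sum by $\mathcal I_M^{\rm int}$.
If $U$ conserves particle number, the measured observable lies between $0$ and $N$, so our upper bounds apply after multiplication by $N$.
Conversely, the Dicke signal can be read out in exactly this way.
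For even $M\ge4$ and $r\ge1$, Appendix~\ref{app:dicke} gives a number-conserving $U$ with
\begin{equation}
|\mathcal I_M^{\rm int}|=\frac{1}{M/2+1}\binom{M}{M/2}\binom{M/2}{r}\binom Mr^{-1}.
\label{eq:int}
\end{equation}
This grows at the rate $\lambda_{\rm hc}(q)$, which exceeds one whenever the number of particles per path $\nu=N/M$ exceeds $1/2$.

For comparison, the cross-Kerr network of Ref.~\cite{Rozema}, with coupling $\theta$ and coherent inputs of mean photon number $\nu$ per path, has fringe amplitude
\begin{equation}
\nu\,\big|\exp[-\nu(1-e^{-i\theta})]-1\big|^{M-2}.
\end{equation}
Write the exponential as $e^{-u-iv}$, with $u\ge0$ and $|v|\le\nu$.
The squared base is $1-e^{-u}(2\cos v-e^{-u})$, which is less than one for $\nu\le1$.
In the range $1/2<\nu<1$ that signal decays exponentially with the order for every $\theta$, whereas Eq.~(\ref{eq:int}) grows exponentially.
The price is an entangled input and a more complicated interaction.

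\section{Imperfect sources}

The particle number of a real source is usually not fixed.
Appendix~\ref{app:ab} shows that every input state obeys
\begin{equation}
|\mathcal I_M|\le\frac12(2t)^M\left\langle\left(\frac{1+t}{2t}\right)^{2\hat N}\right\rangle
\qquad\text{for all } 0<t\le1,
\label{eq:gen}
\end{equation}
where $\hat N$ counts the particles in the paths.
The right-hand side depends only on the counting statistics of the source.

For three slits there is a sharp statement.
Suppose that the source emits an incoherent mixture of total particle numbers, with probability $p_2$ for two particles and $p_{\ge3}$ for more.
Then Eq.~(\ref{eq:small}) gives
\begin{equation}
|\mathcal I_3|\le\tfrac53\,p_2+4\,p_{\ge3}.
\label{eq:source}
\end{equation}
Equality is reached by mixing the optimal states and recording the particle number in the reference.
Within the ideal-blocker model, no nonlinearity of the medium or the detector can explain a violation of Eq.~(\ref{eq:source}).

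\section{Conclusions}

We have found how much $M$th-order interference quantum mechanics allows for $N$ particles.
The answer is the function $F$ of Eq.~(\ref{eq:FG}), exactly in the cases listed in Theorem 1 and asymptotically in all others.
Interference of order $M$ appears at $N=M/2$, grows at the rate $\lambda(q)$ above this point, and becomes a constant fraction of the algebraic maximum when $M-N$ is of order $\sqrt M$.

Two questions remain open.
We do not claim that $S=F$ for every finite $M$ and $N$.
Also, for single-mode bosons that may share a path but have no reference, our results place the growth rate between $\lambda_{\rm hc}$ and $\lambda$ without fixing it.

\appendix

\section{Expansion of the interference operator}
\label{app:exp}

By convexity of the trace norm, it suffices to prove the upper bounds for pure inputs.
For a vector $\psi$, let $\psi_A$ be the component in which the set of empty paths is exactly $A\subseteq\{1,\dots,M\}$.
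These components are mutually orthogonal.
If there are at most $N$ particles, then $\psi_A=0$ for $|A|<r$.
Define the disjointness matrix by $K_{AA'}=1$ if $A\cap A'=\emptyset$ and $K_{AA'}=0$ otherwise.
With $\Pi_B=\prod_{m\in B}\Pi_m$, we claim that
\begin{equation}
\Delta(|\psi\rangle\langle\phi|)=\sum_B(-1)^{|B|}\,\Pi_B\Big(\sum_{A,A'\subseteq B^c}K_{AA'}|\psi_A\rangle\langle\phi_{A'}|\Big).
\label{eq:exp}
\end{equation}

Let $Q_0$ project on the vacuum of path $m$, and let $Q_1=1-Q_0$.
The channel $\Pi_m$ annihilates $Q_0XQ_1$ and $Q_1XQ_0$ and leaves $Q_0XQ_0$ unchanged. Thus
\begin{equation}
(\mathrm{id}-\Pi_m)(X)=(X-Q_0XQ_0)-\Pi_m(Q_1XQ_1).
\end{equation}
Take $X=|\psi_A\rangle\langle\phi_{A'}|$.
The first bracket is zero if $m\in A\cap A'$ and is $X$ otherwise.
The operator $Q_1XQ_1$ is $X$ if $m\notin A\cup A'$ and is zero otherwise.
Multiplying over $m$, with $B$ the set of paths on which the second term is chosen, gives Eq.~(\ref{eq:exp}).

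\medskip
\noindent\textbf{Lemma.}
{\itshape For each $B$, restrict $K$ to a family of subsets of $B^c$ that includes every $A\subseteq B^c$ occurring in $\psi$ or $\phi$.
Let $Y^B$ be a real symmetric matrix on this family with $-Y^B\le K\le Y^B$. Put
\begin{equation}
w_A=\sum_{B\subseteq A^c}Y^B_{AA},\qquad W(\psi)=\sum_Aw_A\|\psi_A\|^2 .
\end{equation}
Then $\|\Delta(|\psi\rangle\langle\phi|)\|_1\le\sqrt{W(\psi)W(\phi)}$.}
\medskip

\noindent\emph{Proof.}
Decompose the positive semidefinite matrices $(Y^B\pm K)/2$ into rank-one terms.
This gives real vectors $v_i$ and signs $\sigma_i$ with $K=\sum_i\sigma_iv_iv_i^T$ and $Y^B=\sum_iv_iv_i^T$.
The argument of $\Pi_B$ in Eq.~(\ref{eq:exp}) becomes $\sum_i\sigma_i|\psi_{B,i}\rangle\langle\phi_{B,i}|$, where $\psi_{B,i}=\sum_Av_i(A)\psi_A$ and likewise for $\phi$.
Since $\Pi_B$ does not increase the trace norm, the norm in question is at most $\sum_{B,i}\|\psi_{B,i}\|\,\|\phi_{B,i}\|$.
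Orthogonality gives $\sum_{B,i}\|\psi_{B,i}\|^2=W(\psi)$, and the Cauchy--Schwarz inequality finishes the proof. \hfill$\square$

\section{Spectrum of the disjointness matrix}
\label{app:spec}

On the subsets of an $n$-element set we have $K=K_1^{\otimes n}$, with $K_1=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
We use the decomposition of $n$ qubits by total spin $n/2-j$ (Schur--Weyl duality~\cite{FH}).
In a real orthonormal basis, every $2\times2$ matrix $g$ satisfies
\begin{equation}
g^{\otimes n}=\bigoplus_{0\le j\le n/2}(\det g)^j\,\mathrm{Sym}^{n-2j}(g)\otimes 1_{m_j},
\qquad m_j=\binom nj-\binom n{j-1}.
\end{equation}
Permutations act only on the second factors.
The basis vector with index $i=0,\dots,n-2j$ in block $j$ is supported on sets of size $s=i+j$.

Represent the orthonormal basis of $\mathrm{Sym}^d$ by the monomials $\binom di^{1/2}u^{d-i}v^i$.
The matrix $K_1$ acts by $u\mapsto u+v$ and $v\mapsto u$, so its matrix elements are $\binom{d-i}{i'}\binom di^{1/2}\binom d{i'}^{-1/2}$.
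Block $j$ of $K$ is therefore $(-1)^jH^{(j)}$, where
\begin{equation}
H^{(j)}_{ss'}=\frac1{(n-s-s')!}\sqrt{\frac{(n-j-s)!\,(n-j-s')!}{(s-j)!\,(s'-j)!}},
\qquad j\le s,s'\le n-j,
\label{eq:H}
\end{equation}
and the entry is zero for $s+s'>n$.

Let $K_{n,r}$ be the restriction of $K$ to sets of size $r$, and let $T(n,r)=\|K_{n,r}\|_1$.
For $n<2r$ this matrix is zero.
For $n\ge2r$, Eq.~(\ref{eq:H}) gives the eigenvalues $(-1)^j\binom{n-r-j}{r-j}$ with multiplicities $m_j$, for $0\le j\le r$.
This is the known spectrum of the Kneser graph~\cite{Lovasz}.

Write $[y^i]$ for the coefficient of $y^i$.
We have $m_j=[y^j](1-y)(1+y)^n$ and $\binom{n-r-j}{r-j}=[y^{r-j}](1-y)^{2r-n-1}$.
Hence, for $n\ge2r$,
\begin{equation}
T(n,r)=[y^r](1+y)^n(1-y)^{2r-n}=[w^r](1+4w)^{(n-1)/2}=\frac{2^r}{r!}(n-1)(n-3)\cdots(n-2r+1).
\end{equation}
The middle step is the substitution $w=y/(1-y)^2$ in the residue at zero.
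It uses $\sqrt{1+4w}=(1+y)/(1-y)$ and $dw/w=\sqrt{1+4w}\,dy/y$.

Put $n=2r+a$.
Since $n(n-2)\cdots(a+2)=2^rr!\binom{r+a/2}r$, we get $T(n,r)=n!/\big[a!\,r!^2\binom{r+a/2}r\big]$.
Using $M-n=k-a$ and $N=r+k$, we conclude that
\begin{equation}
\binom Mr^{-1}\sum_{n=2r}^M\binom MnT(n,r)=\sum_{a=0}^k\frac{N!}{r!\,a!\,(k-a)!}\binom{r+a/2}{r}^{-1}=2F(M,N).
\label{eq:sum}
\end{equation}

\section{Proof of Theorem 1(a) and (b)}
\label{app:ab}

\emph{Exactly $N$ occupied paths.}
Only sets with $|A|=r$ occur.
In the Lemma take $Y^B=|K_{n,r}|$, with $n=M-|B|$.
This matrix commutes with permutations, so each of its diagonal entries is $T(n,r)/\binom nr$.
The identity $\binom Mr\binom{N}{M-n}=\binom Mn\binom nr$ and Eq.~(\ref{eq:sum}) give
\begin{equation}
w_A=\sum_{n=2r}^M\binom N{M-n}\frac{T(n,r)}{\binom nr}=2F(M,N).
\label{eq:wF}
\end{equation}
Hence $|\mathcal I_M|\le F$.

For the state (\ref{eq:opt}), the term $B$ of Eq.~(\ref{eq:exp}) is the matrix $(-1)^{|B|}K_{M-|B|,r}/\binom Mr$ written in the vectors $|A^c\setminus B\rangle|A\rangle_{\rm ref}$.
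These vectors are orthonormal as $(A,B)$ runs over disjoint pairs.
The terms thus form a direct sum, whose trace norm is $2F$ by Eq.~(\ref{eq:sum}).
With Eq.~(\ref{eq:norm}) this proves (a), and also $S\ge F$.

\emph{Arbitrary states.}
For $0<t\le1$ define the two-component vectors
\begin{equation}
v_\pm=\Big(\frac{1\pm t}{2\sqrt t},\ \pm\sqrt t\Big)^T .
\end{equation}
Then $K_1=v_+v_+^T-v_-v_-^T$.
The matrix $Y_1=v_+v_+^T+v_-v_-^T$ has diagonal entries $y=(1+t^2)/(2t)$ and $2t$.
Expanding the tensor powers shows that $-Y_1^{\otimes n}\le K_1^{\otimes n}\le Y_1^{\otimes n}$.
The choice $Y^B=Y_1^{\otimes(M-|B|)}$ gives
\begin{equation}
Y^B_{AA}=y^{M-|A|-|B|}(2t)^{|A|},\qquad
w_A=(1+y)^{M-|A|}(2t)^{|A|}=(2t)^M\Big(\frac{1+t}{2t}\Big)^{2(M-|A|)}.
\label{eq:prodY}
\end{equation}
The number $M-|A|$ of occupied paths is at most the number of particles, and $(1+t)/(2t)\ge1$.
This proves Eq.~(\ref{eq:gen}).

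With at most $N$ particles it follows that $2S\le(1+t)^{2N}/(2t)^k$.
For $k=0$ let $t\to0$, which gives $S\le1/2=G$.
For $k\ge1$ take $t=k/M$. Then
\begin{equation}
w_A=2G\,(k/N)^{2(|A|-r)},
\label{eq:wG}
\end{equation}
and again $S\le G$.
Since $F=G$ for $k=0$ and for $r=0$, we have $S=F$ in both cases.

\emph{The case $k=1$.}
It remains to treat $M=2r+1$ and $N=r+1$, with $r\ge1$.
Restrict $K$ to sets of size at least $r$.
If $B\ne\emptyset$, only sets of size $r$ have non-zero rows, and we take $Y^B=|K_{n,r}|$ padded with zeros.
If $B=\emptyset$, each set of size $r+1$ is also disjoint from its complement, and larger sets have zero rows.
Label the sets of size $r+1$ by their complements and write $C=K_{M,r}$.
The non-zero part of $K$ and our choice of $Y^\emptyset$ are
\begin{equation}
K=\begin{pmatrix}C&1\\1&0\end{pmatrix},\qquad
Y^\emptyset=\begin{pmatrix}|C|&\mathrm{sgn}\,C\\ \mathrm{sgn}\,C&2|C|^{-1}\end{pmatrix}.
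\end{equation}
In an eigenbasis of $C$, the matrices $Y^\emptyset\pm K$ split into $2\times2$ blocks with non-negative diagonal and zero determinant.
They are therefore positive semidefinite.
The eigenvalues of $C$ are non-zero integers, so $w_A\le2$ for $|A|>r$.
For $|A|=r$, Eq.~(\ref{eq:wF}) still holds.
As $2F\ge N\ge2$, the Lemma gives $S\le F$, which completes (b).

\section{Derivation of Eq.~(\ref{eq:rate})}
\label{app:size}

Let $r,k\ge1$.
Insert $\binom{r+a/2}r^{-1}=2r\int_0^1u^{a+1}(1-u^2)^{r-1}du$ into Eq.~(\ref{eq:FG}) and sum over $a$. This gives
\begin{equation}
F=r\binom Nr\int_0^1u(1+u)^{N-1}(1-u)^{r-1}du
=2^{M-1}\frac MN\frac{N!^2}{k!\,M!}\;\mathbb E[(2p-1)_+],
\end{equation}
where $p=(1+u)/2$ has the beta distribution with parameters $N$ and $r$, and the subscript denotes the positive part.
The variable $2p-1$ has mean $q$ and variance $4Nr/[M^2(M+1)]\le1/M$. Therefore
\begin{equation}
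q\le\mathbb E[(2p-1)_+]\le q+M^{-1/2}.
\end{equation}
Stirling's formula holds in the form $n!=\sqrt{2\pi n}\,(n/e)^ne^{\delta_n}$, with $0<\delta_n<1/(12n)$~\cite{Robbins}.
It yields $F=G\,q^{-1/2}\,\mathbb E[(2p-1)_+]\,e^{2\delta_N-\delta_k-\delta_M}$.
Consequently
\begin{equation}
F\ge e^{-1/(6k)}\sqrt q\;G,
\label{eq:FGratio}
\end{equation}
and $F=[1+o(1)]\sqrt q\,G$ when $k/\sqrt M\to\infty$.
Both statements also hold for $r=0$, where $q=1$ and $F=G$.
Since $2G=\lambda(q)^M$, Eq.~(\ref{eq:rate}) follows from Theorem 1(c), which we prove next.

\section{Proof of Theorem 1(c)}
\label{app:c}

By (b) we may assume $k\ge1$.
For an integer $L\ge0$ split the input as $\psi=\psi'+\psi''$, where $\psi'$ contains the components with $r\le|A|\le r+L$.
With the weights (\ref{eq:wG}) we have $W(\psi')\le2G$ and $W(\psi'')\le2G(k/N)^{2L+2}$.
Applying the Lemma to the three terms of $|\psi\rangle\langle\psi|$ that involve $\psi''$ gives
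\begin{equation}
|\mathcal I_M|\le\tfrac12\|\Delta(|\psi'\rangle\langle\psi'|)\|_1+3G\,(k/N)^{L+1}.
\label{eq:tail}
\end{equation}
Fix $0<\epsilon<1/4$ and distinguish three ranges.

\emph{Range 1: $k\le\epsilon M$.}
Take $L=0$.
The first term of Eq.~(\ref{eq:tail}) is at most $F$ by (a).
Equation~(\ref{eq:FGratio}) and $k/N\le2q$ bound the second term by $6e^{1/6}\sqrt q\,F$.
Thus $S/F\le1+8\sqrt\epsilon$.

\emph{Range 2: $r\le\epsilon M$.}
Here $q\ge1-2\epsilon$.
Part (b) and Eq.~(\ref{eq:FGratio}) give $S/F\le[1+o(1)](1-2\epsilon)^{-1/2}$.

\emph{Range 3: $k,r>\epsilon M$.}
Here $G\le2\epsilon^{-1/2}F$ and $k/N\le1-\epsilon$.
The second term of Eq.~(\ref{eq:tail}) is thus at most $6\epsilon^{-1/2}(1-\epsilon)^{L+1}F$.
We show that, for fixed $\epsilon$ and $L$, the first term is at most $[1+o(1)]F$, uniformly in this range.
Call $B$ large if $|B|>k-2L-\sqrt M$, and small otherwise.
We apply the Lemma to $\psi'$, with different matrices for the two kinds of $B$.

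For large $B$ use Eq.~(\ref{eq:prodY}) with $t=k/M$.
For fixed $A$, the numbers $Y^B_{AA}$ in that equation, divided by their sum over all $B$, form a probability distribution.
Under it each path of $A^c$ belongs to $B$ independently, with probability $1/(1+y)=kM/(2N^2)$.
The variance of $|B|$ is at most $M/4$, and its mean is at most
\begin{equation}
\frac{kM}{2N}=k-\frac{k^2}{2N}\le k-\frac{\epsilon^2M}2 .
\end{equation}
By Chebyshev's inequality the large sets have probability $O(1/M)$.
By Eq.~(\ref{eq:wG}) they contribute $O(G/M)=o(F)$ to each $w_A$.

For small $B$ we have $n=M-|B|\ge2(r+L)+\sqrt M$.
Restrict the block $H^{(j)}$ of Eq.~(\ref{eq:H}) to $\max(r,j)\le s,s'\le r+L$, and put $h_s=(H^{(j)}_{ss})^{1/2}$.
Then $H^{(j)}_{ss'}=h_sh_{s'}\gamma_{ss'}$, where
\begin{equation}
\gamma_{ss'}^2=\frac{(n-2s)!\,(n-2s')!}{(n-s-s')!^2}=\prod_{i=1}^{d}\frac{n_0+d+i}{n_0+i},
\end{equation}
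with $d=|s-s'|\le L$ and $n_0=n-2\max(s,s')\ge\sqrt M$.
It follows that $1\le\gamma_{ss'}\le(1+L/\sqrt M)^{L/2}$.
The matrix with entries $\gamma_{ss'}-1$ therefore has operator norm at most
\begin{equation}
\eta=(L+1)\big[(1+L/\sqrt M)^{L/2}-1\big]=o(1).
\end{equation}
Hence $Y^{(j)}=hh^T+\eta\,\mathrm{diag}(h_s^2)$ satisfies $-Y^{(j)}\le H^{(j)}\le Y^{(j)}$, and $Y^B=\bigoplus_jY^{(j)}\otimes1_{m_j}$ is admissible in the Lemma.

This $Y^B$ commutes with permutations, and its trace over the sets of size $s$ is $(1+\eta)T(n,s)$.
Each diagonal entry at size $s$ is thus $(1+\eta)T(n,s)/\binom ns$.
By Eq.~(\ref{eq:wF}) with $s$ in place of $r$, the small sets contribute at most $2(1+\eta)F(M,M-s)$ to $w_A$ when $|A|=s$.
For $s=r$ this is the bound we need.
For $s>r$, apply the weights (\ref{eq:wG}) to the state that attains $F(M,M-s)$.
Using $kM\le N^2$ and Eq.~(\ref{eq:FGratio}), we find
\begin{equation}
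F(M,M-s)\le G\,(k/N)^2\le qG\le e^{1/(6k)}F(M,N).
\end{equation}
Altogether $w_A\le[1+o(1)]\,2F$ for every $A$ occurring in $\psi'$, as claimed.

The three ranges together give
\begin{equation}
\limsup_{M\to\infty}\max_N\frac SF\le\max\big\{1+8\sqrt\epsilon,\ (1-2\epsilon)^{-1/2},\ 1+6\epsilon^{-1/2}(1-\epsilon)^{L+1}\big\}.
\end{equation}
Let $L\to\infty$ and then $\epsilon\to0$.
Since $S\ge F$, this proves (c).

\section{Proof of Theorem 2 and Eq.~(\ref{eq:int})}
\label{app:dicke}

\emph{Upper bound.}
Write $|\psi\rangle=\sum_{|A|\ge r}c_A|A^c\rangle$ and $X=\Delta(|\psi\rangle\langle\psi|)$.
A triple of pairwise disjoint sets $A,A',B$ in Eq.~(\ref{eq:exp}) contributes to the entry with $R=A^c\setminus B$ and $R'=A'^c\setminus B$.
The triple is determined by this entry, because $A=R'\setminus R$, $A'=R\setminus R'$ and $B=(R\cup R')^c$. Hence
\begin{equation}
X_{RR'}=(-1)^{M-|R\cup R'|}\,c_{R'\setminus R}\,c^*_{R\setminus R'} .
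\label{eq:X}
\end{equation}
Put $\mu(R)=\sum_{A\subseteq R}|c_A|^2$.
Row $R$ of $X$ has Euclidean norm $\sqrt{\mu(R)\mu(R^c)}$, and the trace norm is at most the sum of the row norms.
A set of size at least $r$ lies in at most $\binom Ml\binom lr/\binom Mr$ sets of size $l$, so this number bounds $\sum_{|R|=l}\mu(R)$.
The Cauchy--Schwarz inequality at each $l$ now gives
\begin{equation}
\|X\|_1\le\binom Mr^{-1}\sum_{l=r}^{M-r}\binom Ml\sqrt{\binom lr\binom{M-l}r}\le D .
\end{equation}
The last step uses $(l-i)(M-l-i)\le(M/2-i)^2$ for $0\le i<r$.

\emph{Lower bound.}
For the Dicke state, Eq.~(\ref{eq:X}) is block diagonal in the particle number.
Its block at $l=\lfloor M/2\rfloor$ is $(-1)^{M-l-r}J/\binom Mr$, where $J_{RR'}=1$ if $|R\cap R'|=l-r$ and $J_{RR'}=0$ otherwise.
The dark space $V$ consists of the amplitudes $f$ on $l$-element sets with $\sum_{R\supseteq Z}f(R)=0$ for every $Z$ of size $l-1$.
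Summing these equations shows that they also hold for every smaller $Z$.
The space $V$ is the block $j=l$ of Appendix~\ref{app:spec} at size $l$, so
\begin{equation}
\dim V=\binom Ml-\binom M{l-1}\ge\frac1{M+1}\binom Ml\ge\frac{2^M}{(M+1)^2}.
\end{equation}

Inclusion--exclusion gives
\begin{equation}
J_{RR'}=\sum_{Z\subseteq R\cap R'}(-1)^{|Z|-l+r}\binom{|Z|}{l-r}.
\end{equation}
When this is summed against $f(R')$ with $f\in V$, only $Z=R$ contributes.
Thus $Jf=(-1)^r\binom lrf$, a standard eigenvalue of the Johnson scheme~\cite{Delsarte}.
Taking $E$ to be the projector on $V$, we obtain
\begin{equation}
|\mathcal I_M|=\dim V\,\binom lr\binom Mr^{-1}.
\label{eq:dark}
\end{equation}
For even $M$ we have $l=M/2$.
For odd $M$ we have $\binom lr/\binom{M/2}r\ge\frac23\cdot\frac45\cdots\frac{M-1}M\ge1/M$.
In both cases the lower bound in Eq.~(\ref{eq:hc}) follows.

\emph{Intensity readout.}
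Let $M=2l\ge4$ and $r\ge1$, so that $\dim V=\binom Ml/(l+1)$.
In the full $l$-boson sector, the states with exactly one particle in the first path span at least $\binom{M-1}{l-1}=\frac12\binom Ml\ge\dim V$ dimensions.
The states with none span $\binom{M+l-2}l\ge\binom Ml$ dimensions.
There is therefore a unitary on this sector that maps $V$ into the first space, and the orthogonal complement of $V$ within the hard-core states into the second.
Let $U$ be this unitary, extended by the identity on all other sectors.

The compression of $U^\dagger a_1^\dagger a_1U$ to the hard-core $l$-particle states is the projector on $V$.
In the other sectors this observable is diagonal in the occupation basis.
They contribute nothing, because $X$ has zero diagonal for $r\ge1$.
Hence $|\mathcal I_M^{\rm int}|$ equals the right-hand side of Eq.~(\ref{eq:dark}), which is Eq.~(\ref{eq:int}).

\end{document}
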